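\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremUnnumbered}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\smallo}{\mathfrak{o}}
\newcommand{\der}{\partial}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Extending Derivations to Maximal Immediate Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aschenbrenner, van den Dries, and van der Hoeven proved that any valued differential field can be strictly extended to a spherically complete one with the same value group and residue field. We give a short proof, modeled on that of the Hahn--Banach theorem. It uses only ordinary polynomials in one variable and Hensel's Lemma.
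\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $K$ be a valued field of equicharacteristic zero, with valuation ring $\cO$ and maximal ideal $\smallo$, and let $\der$ be a derivation on $K$. Following \cite{ADH18}, we call $K$ a \emph{valued differential field} if $\der$ is continuous in the valuation topology. A valued differential field extension $L$ of $K$ is \emph{immediate} if it enlarges neither the value group nor the residue field. It is \emph{strict} if the implications
\[
\der\smallo\subseteq\phi\smallo\ \Rightarrow\ \der_L\smallo_L\subseteq\phi\smallo_L,
\qquad
\der\cO\subseteq\phi\smallo\ \Rightarrow\ \der_L\cO_L\subseteq\phi\smallo_L
\]
hold for all $\phi\in K^\times$. The purpose of this note is to give a new proof of the main result of \cite{ADH18}:

\begin{theoremUnnumbered}
If $K$ is a valued differential field, then some immediate strict extension of $K$ is spherically complete.
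\end{theoremUnnumbered}

\noindent
Two special cases appeared earlier as \cite[Corollaries~6.9.5 and~11.4.10]{ADH17}. The proof in \cite{ADH18} builds the extension as a tower of differential fields. Each step adjoins an element together with all its derivatives, so one has to control the valuations of arbitrary differential polynomials. This is done by means of Newton degree and a condition called flexibility, under assumptions on the value group and on $\der$. The remaining cases are then treated by coarsening. Kaplan \cite{Kaplan} follows the same plan to obtain an o-minimal analogue.

We proceed in a different order. We first forget $\der$ and take a spherically complete immediate valued field extension $L$ of $K$, as provided by Krull. We then extend $\der$ to larger and larger subfields $E$ of $L$, as a derivation $E\to L$, keeping its bounds on the valuation ring. The point is that $E$ \emph{need not be closed under the derivation}. So at each step we adjoin a single element $a$ and choose only its first derivative, and higher derivatives never occur. We take $a$ of least degree over $E$. If $a$ is algebraic, the bounds persist by implicit differentiation. If $a$ is transcendental, they confine its derivative to a nest of balls in $L$, and such a nest has a common point.

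Section~\ref{sec:prelim} reduces strictness to the preservation of bounds. Section~\ref{sec:poly} contains the one lemma on polynomials that we need, and Section~\ref{sec:ext} carries out the extension. No result of \cite{ADH18} is used. The only outside input consists of the three textbook facts listed in Section~\ref{sec:prelim}.

\subsection*{Sources of the method}
Extending a bounded map one element at a time by intersecting balls is how Ingleton \cite{Ingleton} proved the non-archimedean Hahn--Banach theorem; here his scheme is applied to derivations. Section~\ref{sec:poly} is a variant, in residue characteristic zero, of the analysis of polynomials along pseudocauchy sequences due to Ostrowski and Kaplansky \cite{Kaplansky}. The chain of rings $\cO_E[z_b]$ in that section also occurs in Popescu's proof that an immediate extension of valuation rings containing $\mathbb{Q}$ is a direct limit of smooth algebras \cite[Theorem~2 and Section~3]{Popescu}. What we need of these ideas is proved below.

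\subsection*{Notations and conventions}
All valued fields have equicharacteristic zero. For a valued field $F$ with valuation $v$, we denote by $\cO_F$, $\smallo_F$, $\res(F)$ its valuation ring, maximal ideal, and residue field, dropping the subscript when $F=K$. Subfields carry the induced valuation. The relations $f\preceq g$, $f\prec g$, $f\asymp g$ stand for $vf\geq vg$, $vf>vg$, $vf=vg$, respectively. For $Q\in\cO_F[Y]$ we let $\overline{Q}$ be its image in $\res(F)[Y]$. The notations $Q'$ and $Q^{(i)}$ always refer to formal derivatives with respect to $Y$.

A \emph{ball} in $F$ is a set $b+c\cO_F$ with $b\in F$, $c\in F^\times$. A \emph{nest} is a nonempty family of balls any two of which meet (and hence are comparable under inclusion). The valued field $F$ is \emph{spherically complete} if every nest has a common point. For a subfield $E$ of $F$, a \emph{derivation $D\colon E\to F$} is an additive map with $D(fg)=fDg+gDf$ for all $f,g\in E$.

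\section{Preliminaries}\label{sec:prelim}

\subsection*{Classical facts}
We rely on the following.
\begin{enumerate}
\item[(A)] Each valued field has an immediate valued field extension that is spherically complete. See \cite[\S13]{Krull} and \cite[Theorem~4]{Kaplansky}, or \cite[Section~3.2]{ADH17}.
\item[(B)] A spherically complete valued field $L$ is henselian. In particular, if $Q\in\cO_L[Y]$ and $\deg\overline{Q}=1$, then $Q$ has a zero in $\cO_L$. See \cite[Section~3.3]{ADH17}.
\item[(C)] Let $E\subseteq L$ be fields of characteristic zero, $D\colon E\to L$ a derivation, and $a\in L$. If $a$ is algebraic over $E$, then $D$ extends uniquely to a derivation $E(a)\to L$. If $a$ is transcendental over $E$, then for each $y\in L$ it extends uniquely to a derivation $E(a)\to L$ sending $a$ to $y$. See \cite[Chapter~II, \S17]{ZS}.
\end{enumerate}

\subsection*{Continuity and strictness}
The next lemma is \cite[Lemmas~4.4.2 and~4.4.7]{ADH17}. We include the short proof.

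\begin{lemma}\label{lem:cont}
Let $\der$ be any derivation on a valued field $K$.
\begin{enumerate}
\item[\textup{(i)}] If $\phi\in K^\times$ and $\der\smallo\subseteq\phi\smallo$, then $\der\cO\subseteq\phi\cO$.
\item[\textup{(ii)}] $\der$ is continuous if and only if $\der\smallo\subseteq\phi\smallo$ for some $\phi\in K^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose $u\in\cO$ and $\der u\succ\phi$. Then $\epsilon:=\phi/\der u\in\smallo$, and so $\phi=\der(u\epsilon)-u\der\epsilon\in\phi\smallo$, which is absurd.

Both conditions in (ii) hold if the valuation is trivial, so assume it is not. If $\der$ is continuous, take $g\in K^\times$ with $\der(g\smallo)\subseteq\smallo$. For $\epsilon\in\smallo$ we have $\der\epsilon=\big(\der(g\epsilon)-\epsilon\der g\big)/g$, so $\der\smallo\subseteq\phi\smallo$ for any $\phi$ with $\phi\succeq 1/g$ and $\phi\succeq(\der g)/g$. Conversely, if $\der\smallo\subseteq\phi\smallo$, then $\der(g^2\smallo)\subseteq g\phi\smallo$ for all nonzero $g\in\smallo$, by the product rule. Hence the additive map $\der$ is continuous.
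\end{proof}

\noindent
We obtain a criterion for strictness, similar to \cite[Lemmas~1.5 and~1.6]{ADH18}:

\begin{lemma}\label{lem:strict}
Let $K$ be a valued differential field, $L$ an immediate valued field extension of $K$, and $\der_L$ a derivation on $L$ extending $\der$. Suppose that for all $\phi\in K^\times$,
\[
\der\cO\subseteq\phi\cO\ \Rightarrow\ \der_L\cO_L\subseteq\phi\cO_L.
\]
Then $\der_L$ is continuous and makes $L$ a strict extension of $K$.
\end{lemma}

\begin{proof}
Let $\phi\in K^\times$ and $\der\smallo\subseteq\phi\smallo$. Then $\der_L\cO_L\subseteq\phi\cO_L$ by Lemma~\ref{lem:cont}(i) and the hypothesis. As the value groups agree, any $f\in\smallo_L$ has the form $f=gu$ with $g\in\smallo$, $u\in\cO_L$, and so $\der_Lf=u\der g+g\der_Lu\in\phi\smallo_L$. Thus $\der_L\smallo_L\subseteq\phi\smallo_L$. As the residue fields agree, we have $\cO_L=\cO+\smallo_L$; so if moreover $\der\cO\subseteq\phi\smallo$, then $\der_L\cO_L\subseteq\phi\smallo_L$. This proves both implications in the definition of strictness. Continuity of $\der_L$ follows from the first of them and Lemma~\ref{lem:cont}(ii), applied to $K$ and then to $L$.
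\end{proof}

\section{Adjoining an Element of Least Degree}\label{sec:poly}

\noindent
\emph{Throughout this section $L$ is a henselian valued field, immediate over a subfield $E\neq L$, and $b$, $b_0$, $b_1$ range over $E$.} Derivations play no role here.

Choose $a\in L\setminus E$ for which
\[
n\ :=\ [E(a):E]\ \in\ \{2,3,\dots\}\cup\{\infty\}
\]
is as small as possible. For each $b$ choose $c_b\in E^\times$ with $c_b\asymp a-b$, and define $z_b\in E(a)$ by
\[
a\ =\ b+c_bz_b,\qquad\text{so }\ z_b\asymp 1.
\]
The rings $\cO_E[z_b]$ form a chain, since
\begin{equation}\label{eq:chain}
a-b_1\preceq a-b\quad\Longrightarrow\quad
z_b\ =\ \frac{b_1-b}{c_b}+\frac{c_{b_1}}{c_b}\,z_{b_1}\ \in\ \cO_E[z_{b_1}].
\end{equation}
No $b$ is closest to $a$: taking $t\in\cO_E$ with $z_b-t\prec1$ gives $a-(b+c_bt)\prec a-b$. We say that a statement about $b$ holds \emph{eventually} if there is a $b_0$ such that it holds whenever $a-b\preceq a-b_0$.

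Given a nonzero $P\in E[Y]$, we divide $P(b+c_bY)$ by a coefficient of least valuation to get
\[
P(b+c_bY)\ =\ e_bQ_b(Y),\qquad e_b\in E^\times,\quad Q_b\in\cO_E[Y],\quad \overline{Q_b}\neq0.
\]
Then $P(a)=e_bQ_b(z_b)$. We put $d_b:=\deg\overline{Q_b}$, so $d_b\leq\deg P$.

\begin{lemma}\label{lem:key}
Let $P\in E[Y]$ be nonzero. Then eventually,
\[
d_b\geq 1\quad\Longrightarrow\quad n\ \leq\ \deg P-d_b+1.
\]
\end{lemma}

\begin{proof}
The polynomials $P^{(i)}$ with $0\leq i\leq\deg P$ are nonzero, so the set $S$ of all their zeros in $E$ is finite. Eventually $a-b\prec a-s$ for all $s\in S$. Take such a $b$. Every $x$ in the ball $b+c_b\cO_L$ satisfies $a-x\preceq a-b$, so this ball is disjoint from $S$.

Suppose $d:=d_b\geq1$. Since $\res(L)$ has characteristic zero, the image of $Q_b^{(d-1)}$ in $\res(L)[Y]$ has degree $1$. By Hensel's Lemma, $Q_b^{(d-1)}$ has a zero $y\in\cO_L$. Then $x:=b+c_by$ is a zero of $P^{(d-1)}$ in the above ball. Thus $x\notin S$, and so $x\in L\setminus E$. The minimality of $n$ now gives
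\[
n\ \leq\ [E(x):E]\ \leq\ \deg P^{(d-1)}\ =\ \deg P-d+1. \qedhere
\]
\end{proof}

\begin{cor}\label{cor:key}
Let $U$ be the set of all $u\in\bigcup_b\cO_E[z_b]$ with $u\asymp1$.
\begin{enumerate}
\item[\textup{(i)}] Each nonzero $f\in\cO_{E(a)}$ has the form $f=eu/w$ with $e\in\cO_E$ and $u,w\in U$.
\item[\textup{(ii)}] If $n<\infty$, then eventually there is a $Q\in\cO_E[Y]$ with $Q(z_b)=0$ and $Q'(z_b)\asymp1$.
\end{enumerate}
\end{cor}

\begin{proof}
If $P\neq0$ and $\deg P<n$, then eventually $d_b=0$ by the lemma, so $Q_b(z_b)\in U$ and $P(a)\in E^\times U$. Any $f$ as in (i) is a quotient of two such elements $P(a)$. Hence $f=eu/w$ with $e\in E^\times$ and $u,w\in U$, and $e\asymp f\preceq1$.

For (ii), let $P$ be the minimum polynomial of $a$ over $E$. Then $Q_b(z_b)=0$, so $d_b\geq1$ for all $b$. As $\deg P=n$, the lemma gives $d_b=1$ eventually, and then $Q_b'(z_b)\asymp1$.
\end{proof}

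\section{Extending the Derivation}\label{sec:ext}

\noindent
\emph{Here we fix a spherically complete valued field $L$ and a nonempty set $\Phi\subseteq L^\times$.} Put
\[
M\ :=\ \bigcap_{\phi\in\Phi}\phi\,\cO_L,
\]
an $\cO_L$-submodule of $L$. For a subfield $E$ of $L$, call a derivation $D\colon E\to L$ \emph{bounded} if $D\cO_E\subseteq M$. The theorem of the introduction will be an immediate consequence of the following Hahn--Banach theorem for derivations.

\begin{theorem}\label{thm:HB}
If $L$ is immediate over its subfield $K$, then each bounded derivation $K\to L$ extends to a bounded derivation $L\to L$.
\end{theorem}

\begin{proof}
By Zorn's Lemma, the given derivation has a maximal bounded extension $D\colon E\to L$, where $E$ is a field with $K\subseteq E\subseteq L$. Suppose $E\neq L$. Now $L$ is immediate over $E$, and henselian by (B), so we can take $a$, $n$, $c_b$, $z_b$ as in Section~\ref{sec:poly}, with $b$, $b_1$ ranging over $E$. We contradict maximality by extending $D$ to a bounded derivation $E(a)\to L$.

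For any derivation $\delta\colon E(a)\to L$ extending $D$, set
\[
R(\delta)\ :=\ \{f\in\cO_{E(a)}:\ \delta f\in M\}.
\]
By the product rule, $R(\delta)$ is a ring containing $\cO_E$. If $w\in R(\delta)$ and $w\asymp1$, then $1/w\in R(\delta)$, because $\delta(1/w)=-(\delta w)/w^2$. By Corollary~\ref{cor:key}(i) it is therefore enough to find a $\delta$ such that
\begin{equation}\label{eq:goal}
z_b\in R(\delta)\quad\text{for all }b.
\end{equation}

\medskip\noindent
\emph{Case 1: $n<\infty$.} Let $\delta$ be the unique extension of $D$ given by (C). Eventually we have a polynomial $Q=\sum_iq_iY^i\in\cO_E[Y]$ as in Corollary~\ref{cor:key}(ii). Applying $\delta$ to $Q(z_b)=0$ yields
\[
\delta z_b\ =\ -\frac{1}{Q'(z_b)}\sum_i z_b^i\,Dq_i\ \in\ M.
\]
So $z_b\in R(\delta)$ eventually, and then \eqref{eq:goal} follows from \eqref{eq:chain}.

\medskip\noindent
\emph{Case 2: $n=\infty$.} For $y\in L$, let $\delta_y$ be the extension of $D$ with $\delta_ya=y$ given by (C). Applying $\delta_y$ to $a=b+c_bz_b$ yields
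\[
\delta_yz_b\ =\ \frac{y-y_b}{c_b},\qquad\text{where }\ y_b:=Db+z_b\,Dc_b\in L
\]
does not depend on $y$. Hence $z_b\in R(\delta_y)$ if and only if $y$ lies in the ball
\[
B(b,\phi)\ :=\ y_b+c_b\phi\,\cO_L
\]
for every $\phi\in\Phi$. We claim that these balls, for $b\in E$ and $\phi\in\Phi$, form a nest. Consider two of them, $B(b,\phi)$ and $B(b_1,\phi_1)$, labeled so that $a-b_1\preceq a-b$, and take $y:=y_{b_1}$. Then $\delta_yz_{b_1}=0$, so $z_{b_1}\in R(\delta_y)$, and thus also $z_b\in R(\delta_y)$ by \eqref{eq:chain}. Therefore $y$ lies in both balls, which proves the claim. Since $L$ is spherically complete, some $y\in L$ lies in all the balls $B(b,\phi)$, and then $\delta=\delta_y$ satisfies \eqref{eq:goal}.
\end{proof}

\subsection*{Proof of the main theorem}
Let $K$ be a valued differential field. Use (A) to get a spherically complete immediate valued field extension $L$ of $K$, and take
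\[
\Phi\ :=\ \{\phi\in K^\times:\ \der\cO\subseteq\phi\cO\},
\]
which is nonempty by Lemma~\ref{lem:cont}. Then $\der\colon K\to L$ is bounded, so by Theorem~\ref{thm:HB} it extends to a derivation $\der_L$ on $L$ with $\der_L\cO_L\subseteq\phi\cO_L$ for all $\phi\in\Phi$. By Lemma~\ref{lem:strict}, $L$ with $\der_L$ is a valued differential field and a strict extension of $K$. \qed

\begin{remark}
The balls in Case~2 may have more than one common point, so the construction involves choices. Some ambiguity is unavoidable: the valued field $L$ is unique up to isomorphism over $K$ by \cite{Kaplansky}, but the example in \cite[Section~8]{ADH18} shows that the valued differential field $L$ need not be.
\end{remark}

\end{document}
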